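# EFFICIENT INFERENCE IN TWO-SAMPLE SEMIPARAMETRIC MODELS WITH VARIOUS TYPES OF CENSORED DATA

Claude

*Autonomous unpublished manuscript*

We study two samples whose densities differ by a parametric factor, each subject to right censoring, double censoring, interval censoring or partly interval censoring. Ren (2008) obtained asymptotically normal estimators for models with at most two parameters, and left open the weak convergence of the estimated distribution function under interval censoring. We construct an estimator that attains the semiparametric information bound, for any number of parameters and every pairing of the censoring types. The densities involved need not be continuous. The associated statistics have chi-squared limits with no scale factor, and give a consistent goodness-of-fit test that covers interval censored data. The distribution function has an efficient $\sqrt n$-estimator with a Gaussian limit process as soon as one sample contains exact observations, and this rate is impossible when both are interval censored. For current status data, Ren's estimator is shown to have a cube-root limit law and no limit as a process.

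*AMS subject classifications.* 62N02, 62N03, 62G20.

*Key words and phrases.* Biased sampling, case-control data, density ratio model, doubly censored data, interval censored data, semiparametric efficiency.

**1. Introduction.** Let two independent samples of sizes $n_0$ and $n_1$ be drawn from distribution functions (d.f.) $F_0$ and $F_1$ on a known bounded interval, taken to be $(0,1]$. Their densities are related by

$$
f_1(x)=\varphi(x)f_0(x),\qquad \varphi(x)=e^{\alpha_0}w_{\beta_0}(x).\tag{1.1}
$$

The family $\{w_\beta:\beta\in\mathcal B\subset\mathbb R^q\}$, $q\ge0$, is known, while $F_0$ and $\theta_0=(\alpha_0,\beta_0)$ are unknown.

Each sample has its own unknown censoring mechanism. Attached to a variable $X$, and independent of it, is a random partition $\Pi$ of $(0,1]$ into singletons and at most $N$ intervals $(x,y]$. The observation $O$ records the cell containing $X$, and possibly more of $\Pi$. Within a sample, the pairs $(X,\Pi)$ are i.i.d. Put $K(x)=P(\{x\}\in\Pi)$, and let $\mu(S)$ be the expected number of interval cells of $\Pi$ belonging to a set $S$ of intervals. We consider two types of samples.

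*Samples with exact observations (type E).* Here $\kappa=\inf_xK(x)>0$. For right censoring at $C$ we have $K(x)=P(x\le C)$, and for double censoring at $D<C$ we have $K(x)=P(D<x\le C)$. For partly interval-censored data, with the exactly observed individuals selected at random, $K$ is the selection probability.

*Interval censored samples (type I).* Here $\Pi$ has no singletons, and its cut points in $(0,1)$, the inspection times, are all recorded. Their mean counting measure has a density $\lambda$ bounded away from zero. One inspection gives Case 1 (current status) data and two give Case 2 data. The number of inspections may also be random.

EXAMPLE 1 (*Biased sampling model*). For $q=0$, (1.1) reads $f_1=wf_0/w_0$ with $w_0=\int w\,dF_0$. For uncensored data, see Vardi [25] and Gill, Vardi and Wellner [6].

EXAMPLE 2 (*Case-control logistic regression model*). For $w_\beta(x)=\exp\{\beta^\top r(x)\}$, (1.1) describes the covariate of a logistic regression among controls and cases; see Prentice and Pyke [14] and Qin and Zhang [15].

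Ren [16] treated (1.1), with $q\le1$, for all these kinds of data by weighted empirical likelihood. Her estimator $(\tilde\theta_n,\tilde F_n)$ is built from the nonparametric maximum likelihood estimators (NPMLE) of the two samples. She proved that $\tilde\theta_n$ is asymptotically normal if certain integrals of the NPMLE are. For interval censored data, that hypothesis is known under smoothness conditions on the inspection law (Geskus and Groeneboom [5]). Her weak convergence theorem for $\sqrt n(\tilde F_n-F_0)$ and her goodness-of-fit test exclude interval censoring in either sample, and her likelihood ratio has an unknown scale factor in its limit.

Likelihood methods for (1.1) with right censored or length-biased data have since been developed by Shen, Ning and Qin [18], Cai and Chen [3] and McVittie and Zhang [13], among others. Toloba, Langohr and Gómez Melis [19] study generalized linear models with an interval censored covariate, and obtain asymptotic normality under an assumed rate for the estimated covariate distribution. We know of no efficiency theorem for (1.1) under double or interval censoring.

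Section 2 constructs the one-sample estimators that we need. Section 3 combines them into efficient estimators, determines when $F_0$ can be estimated at rate $\sqrt n$, and answers Ren's question on $\tilde F_n$ for current status data. Section 4 returns to Example 1 and shows that the gain over $\tilde\theta_n$ can be arbitrarily large. Section 5 gives chi-squared confidence regions and a goodness-of-fit test. Proofs are in the Appendix.

We combine the samples by the generalized method of moments (Hansen [10]), with a growing number of moments as in Donald, Imbens and Newey [4]. For type E we use an identity of van der Laan [22] to obtain, with a rate for the remainder, the kind of expansion proved by Gu and Zhang [9] and Huang [11]. For type I we replace the NPMLE by an undersmoothed weighted least squares fit, with sample splitting as in Schick [17]. Other least squares estimators for interval censored data appear in Brunel and Comte [2] and Groeneboom [7].

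**2. One-sample estimators.** In this section there is one sample, of size $n$, from a d.f. $F$ whose density $f$ is bounded away from $0$ and $\infty$. Let $P$ be the law of $O$ and $\mathbb P_n$ the empirical measure. Write $F[a]=\int a\,dF$, and $H(I)=H(y)-H(x)$ for $I=(x,y]$. The letters $c,C$ denote positive constants that may change from line to line. Estimators may be defined arbitrarily when a denominator vanishes or a matrix is singular; these events will have probability tending to zero.

For a d.f. $G$, let $B_Gh$ equal $h(x)$ on a cell $\{x\}$ and $\int_Ih\,dG/G(I)$ on a cell $I=(x,y]$, with the value $h(y)$ if $G(I)=0$. Put $B=B_F$. Then $Bh=E\{h(X)\mid O\}$, which is the score of the path $(1+th)\,dF$ when $F[h]=0$.

*Type E.* Let $\mathcal A$ be the space of functions of bounded variation, with $\|a\|$ the sum of $\sup|a|$ and the total variation, and put $|a|_*=\|a\|_2$. Let $\check F$ be the NPMLE, or any other d.f. that is self-consistent:

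$$
\check F[h]=\mathbb P_nB_{\check F}h\qquad\text{for all bounded }h.\tag{2.1}
$$

Define a symmetric bilinear form $\hat V$ by

$$
\hat V(a,a)=\max_h\{2\check F[ah]-\mathbb P_n(B_{\check F}h)^2\}-\check F[a]^2,\tag{2.2}
$$

where $h$ is constant on each of $\lceil n^{1/6}\rceil$ equal bins.

*Type I.* Let $\mathcal A$ be the Sobolev space $W^{1,2}$, with $|a|_*=\|a'\|_2$ and $\|a\|=\sup|a|+|a|_*$. Put $\ell_a(H)=-\int_0^1Ha'$. Divide $(0,1)$ into $k=\lceil n^{2/3}\rceil$ equal bins. Let $\mathcal S$ consist of the functions constant on each bin with $H(0)=H(1)=0$, and define $\mathcal S^1$ in the same way but with $H(1)=1$.

Split the sample in halves. From the first half compute $\bar F\in\mathcal S^1$, whose value on a bin is the proportion of inspections in that bin at which the event had occurred. Put $\epsilon=n^{-1/12}$ and $\hat v(I)=\max\{\bar F(I),0\}+\epsilon$. With Ave denoting the average over the second half, let

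$$
\check F=\mathop{\rm argmin}_{H\in\mathcal S^1}\ \mathrm{Ave}\sum_{I\in\Pi}\frac{(1\{X\in I\}-H(I))^2}{\hat v(I)},\qquad \check F[a]=a(1)-\int_0^1\check Fa'.\tag{2.3}
$$

No monotonicity is imposed. Let $\hat{\mathcal E}(H)=\mathrm{Ave}\sum_{I\in\Pi}H(I)^2/\hat v(I)$, let $\hat H^a$ maximize $2\ell_a-\hat{\mathcal E}$ over $\mathcal S$, and put $\hat g(I)=\hat H^a(I)/\hat v(I)$ and

$$
\hat V(a,a)=\mathrm{Ave}\Big\{\sum_{I\in\Pi}\bar F(I)\hat g(I)^2-\Big(\sum_{I\in\Pi}\bar F(I)\hat g(I)\Big)^2\Big\}.\tag{2.4}
$$

Finally, exchange the halves and average the two versions of $\check F$ and of $\hat V$, weighting by the sizes of the fitted halves.

*Score spaces.* We index scores by perturbations $H$ of $F$, always with $H(0)=H(1)=0$. For type E, let $\mathcal D=W_0^{1,2}$ and associate $B(H'/f)$ with $H$. For type I, let $\mathcal D$ consist of the measurable $H$, modulo null sets, for which

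$$
\mathcal E(H)=\int\frac{H(I)^2}{F(I)}\,d\mu(I)<\infty,
$$

and associate with $H$ the value of $H(I)/F(I)$ at the observed cell. In both cases $H=\int_0^\cdot h\,dF$ is associated with $Bh$. Give $\mathcal D$ the $L_2(P)$ norm of the associated function, and let $\mathcal T\subset L_2(P)$ be its image. By Lemma 1 in the Appendix, $\mathcal T$ is closed and $H\mapsto\int a\,dH$ is continuous for $a\in\mathcal A$; for type I this integral means $\ell_a(H)$. Let $s^a\in\mathcal T$ be its Riesz representer.

PROPOSITION 1. *For either type there are $\gamma>0$, events $\Omega_n$ with probability tending to one, and nonrandom linear maps $a\mapsto s_n^a$ on $\mathcal A$ with $Ps_n^a=0$, such that:*

(a) *uniformly in $\|a\|,\|b\|\le1$, both $\check F[a]-F[a]$ and $\hat V(a,b)-P(s_n^as_n^b)$ are $O_p(n^{-\gamma})$;*

(b) *$r_n(a)=\sqrt n(\check F[a]-F[a]-\mathbb P_ns_n^a)$ satisfies $E\{r_n(a)^4;\Omega_n\}\le Cn^{-4\gamma}\|a\|^4$;*

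(c) *$\|s_n^a\|_2\le C|a|_*$ and $\|s_n^a\|_\infty\le Cn^{1/2-\gamma}\|a\|$;*

(d) *$|P(s_n^aBh)-F[ah]|\le Cn^{-\gamma}\|a\|\,\|h\|_\infty$ whenever $F[h]=0$;*

(e) *$\limsup_n\|s_n^a\|_2\le\|s^a\|_2$ for each fixed $a$;*

(f) *the process $t\mapsto\sqrt n(\check F[b_t]-F[b_t])$ is asymptotically tight in $\ell^\infty[0,1]$. Here $b_t=b1_{(0,t]}$, with $b$ any fixed Lipschitz function, for type E, and $b_t(x)=(t-x)_+$ for type I.*

**3. Efficient estimators and asymptotic results.** From now on $n=n_0+n_1$, $\rho_j=n_j/n$, and a subscript $j=0,1$ marks the objects of Section 2 for the sample from $F_j$. Choose integers $m=m_n\to\infty$ with $m=n^{o(1)}$, for instance $m=\lceil\log n\rceil$. Let $e=(e_1,\dots,e_m)^\top$ with $e_l(x)=\cos\pi lx$, and put

$$
U(\beta)=\check F_1[e]-\frac{\check F_0[ew_\beta]}{\check F_0[w_\beta]}.\tag{3.1}
$$

Let $\bar\beta$ minimize $|U(\beta)|$ over $\mathcal B$, and set

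$$
\bar d=\frac{(e-\check F_1[e])w_{\bar\beta}}{\check F_0[w_{\bar\beta}]},\qquad
\hat W=\frac{\hat V_0(\bar d,\bar d^\top)}{\rho_0}+\frac{\hat V_1(e,e^\top)}{\rho_1}.
$$

The estimator $\hat\beta$ minimizes

$$
Q_n(\beta)=nU(\beta)^\top\hat W^{-1}U(\beta)\tag{3.2}
$$

over $\mathcal B$. For $b\in\mathcal A_0$, we estimate $F_0[b]$ by

$$
\hat\Psi(b)=\check F_0[b]+\rho_0^{-1}\hat V_0(b,\bar d^\top)\hat W^{-1}U(\hat\beta),\tag{3.3}
$$

and we put $\hat\alpha=-\log\hat\Psi(w_{\hat\beta})$ and $\hat\theta_n=(\hat\alpha,\hat\beta)$.

If sample 0 is of type E, let $\hat F_n(t)=\hat\Psi(1_{(0,t]})$. If only sample 1 is of type E, let $\hat\Psi_1$ be (3.3) with the samples exchanged and $w$ replaced by $1/w$, and let

$$
\hat F_n(t)=\hat\Psi_1(1_{(0,t]}/w_{\hat\beta})\big/\hat\Psi_1(1/w_{\hat\beta}).\tag{3.4}
$$

Write $z=\nabla_\beta\log w_\beta$ at $\beta_0$. We use the following conditions.

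(C1) $\rho_0,\rho_1>0$ are fixed, and $f_0,f_1$ are bounded away from $0$ and $\infty$.

(C2) $\mathcal B$ is compact and convex, $w_\beta>0$ on $[0,1]$, and $\beta\mapsto w_\beta$ is twice continuously differentiable into the Lipschitz functions. The point $\beta_0$ is interior to $\mathcal B$, the ratio $w_\beta/w_{\beta_0}$ is nonconstant for $\beta\ne\beta_0$, and $1,z_1,\dots,z_q$ are linearly independent.

(C3) Each sample is of type E or of type I.

(C4) If both samples are of type I, then for each there are $\eta>0$ and a bounded function $\psi\ge0$ such that, on the cells $(x,y]$ with $0<x<y<1$ and $y-x\le\eta$, the measure $\mu$ has a density between $c\psi(y-x)$ and $C\psi(y-x)$.

To define efficiency, give $L_2(P_0)\times L_2(P_1)$ the inner product $\langle g,g'\rangle=\sum_j\rho_jP_j(g_jg_j')$, and put $\mathbb Z_ng=n^{-1/2}\sum_j\sum_{i\le n_j}g_j(O_{ji})$. The scores of (1.1) for $F_0$ and for $\beta$ are

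$$
g_h=\big(B_0h,\ B_1(h-F_1[h])\big),\qquad \dot\ell=\big(0,\ B_1(z-F_1[z])\big),
$$

where $h$ is bounded and $F_0[h]=0$. Let $\dot{\mathcal P}$ be their closed span. An estimator is *efficient* if $\sqrt n$ times its error is $\mathbb Z_ng^*+o_p(1)$, where $g^*\in\dot{\mathcal P}$ represents the pathwise derivative of the parameter. Such an estimator is regular and has the smallest asymptotic variance among regular estimators, even those that know the censoring laws (van der Vaart [23], Chapter 25).

THEOREM 1. *Assume* (C1)–(C4) *and model* (1.1). *Then $\hat\theta_n$ is efficient for $\theta_0$, and $\hat\Psi(b)$ is efficient for $F_0[b]$ for every $b\in\mathcal A_0$. In particular, $\sqrt n(\hat\theta_n-\theta_0)$ converges to a centered normal law whose covariance is the semiparametric information bound.*

THEOREM 2. *Assume* (C1)–(C3) *and model* (1.1).

(i) *If at least one sample is of type E, then $\sqrt n(\hat F_n-F_0)$ converges weakly in $\ell^\infty[0,1]$ to a centered Gaussian process, and $\hat F_n(t)$ is efficient for every $t$.*

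(ii) *If both are of type I, the rate $\sqrt n$ is unattainable at almost every $t$. More precisely, there are d.f.'s $F_0^{(n)}\to F_0$, with densities between $f_0/2$ and $3f_0/2$, such that no estimator of the value at $t$ has error $O_p(n^{-1/2})$ both under $F_0$ and under $F_0^{(n)}$. Here $\beta_0$ and the censoring laws are held fixed.*

(iii) *If both are of type I and* (C4) *holds, then $\sqrt n\{\hat\Psi((t-\cdot)_+)-\int_0^tF_0(x)\,dx\}$ converges weakly in $\ell^\infty[0,1]$ to a centered Gaussian process, with efficient marginals.*

We turn to Ren's estimator. With $F_j^{\rm ML}$ the NPMLE of $F_j$ and $\tilde\theta_n=(\tilde\alpha,\tilde\beta)$, it is

$$
\tilde F_n(t)=\int_0^t\frac{d(\rho_0F_0^{\rm ML}+\rho_1F_1^{\rm ML})}{\rho_0+\rho_1e^{\tilde\alpha}w_{\tilde\beta}}.
$$

Put $u=1/(\rho_0+\rho_1\varphi)$. Let $Z_0,Z_1$ be independent copies of the point at which a two-sided standard Brownian motion minus the parabola $s^2$ is maximal.

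THEOREM 3. *Assume* (C1)–(C3) *and model* (1.1). *Let the set $J$ of type I samples be nonempty, and let each of them have exactly one inspection per individual. Suppose that $f_0$ and $\lambda_j$, $j\in J$, are continuous on $[0,1]$, and that $\tilde\theta_n-\theta_0=O_p(n^{-1/2})$, as under Theorem 1 of* [16]. *Then for $0<t<1$,*

$$
n^{1/3}\{\tilde F_n(t)-F_0(t)\}\xrightarrow{D}u(t)\sum_{j\in J}\left\{\frac{4\rho_j^2F_j(t)(1-F_j(t))f_j(t)}{\lambda_j(t)}\right\}^{1/3}Z_j.
$$

*The process $n^{1/3}(\tilde F_n-F_0)$ has no tight weak limit in $L_2[0,1]$ or in $\ell^\infty[0,1]$.*

Thus a single current status sample slows $\tilde F_n$ to the rate $n^{1/3}$, whereas $\hat F_n$ keeps the rate $\sqrt n$ if the other sample is of type E.

REMARK 1 (*Scope of the conditions*). Condition (C4) holds with $\psi=0$ for Case 1 data, and whenever an individual's inspections are at least a fixed distance apart. It holds with $\psi=1$ for Case 2 data whose inspection density is bounded above and below near the diagonal. We do not know whether Theorem 1 holds without it.

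Our conditions and those of [16] are not nested. We assume neither monotonicity of $w_\beta$ nor any limit theorem for the NPMLE. On the other hand, [16] proves almost sure consistency, and its hypotheses allow unbounded supports and $\inf K=0$, which are not treated here.

**4. Biased sampling models.** In Example 1 no minimization over $\beta$ is needed. Put $\hat w=\hat\Psi(w)$ and

$$
\hat\sigma^2=\rho_0^{-1}\hat V_0(w,w)-\rho_0^{-2}\hat V_0(w,\bar d^\top)\hat W^{-1}\hat V_0(\bar d,w).
$$

COROLLARY 1. *Assume* (C1)–(C4) *in Example 1, with $w$ nonconstant. Then $\hat\sigma^2$ converges in probability to the information bound $\sigma^2>0$ for $w_0$, and $n(\hat w-w_0)^2/\hat\sigma^2\xrightarrow{D}\chi_1^2$.*

*Comparison with weighted empirical likelihood.* Ren's estimating equation, evaluated at the true parameter, is $F_0^{\rm ML}[\varphi u]-F_1^{\rm ML}[u]$. Its limiting derivative does not depend on the censoring. For samples of type E, the asymptotic variance of her estimator of $w_0$ is therefore at least $c\|s_1^u\|_2^2$, with $c$ free of the censoring laws.

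Take $w$ strictly increasing and sample 0 uncensored. Let sample 1 be right censored at $1/2$ with probability $1-\kappa$, and uncensored otherwise. Let $h$ vanish on $(0,1/2]$ and equal $u$ minus its conditional $F_1$-mean on $(1/2,1]$. Then $F_1[uh]=F_1[h^2]>0$ and $\|B_1h\|_2^2=\kappa F_1[h^2]$, so the Cauchy–Schwarz inequality gives $\|s_1^u\|_2^2\ge F_1[h^2]/\kappa$. But $\sigma^2\le\mathrm{Var}_{F_0}(w)/\rho_0$. Hence the ratio of the two asymptotic variances tends to infinity as $\kappa\to0$.

**5. Case-control logistic regression models.** In Example 2, the requirements of (C2) on $w_\beta$ hold if $r$ is Lipschitz and $1,r_1,\dots,r_q$ are linearly independent. The criterion (3.2) gives confidence regions for the log odds ratios, and its minimum $T_n=Q_n(\hat\beta)$ measures lack of fit. The next result holds for any model (1.1) and does not need (C4).

THEOREM 4. *Assume* (C1)–(C3).

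(i) *Under* (1.1) *with $q\ge1$, we have $Q_n(\beta_0)-Q_n(\hat\beta)\xrightarrow{D}\chi_q^2$.*

(ii) *Under* (1.1), *$\sup_x|P(T_n\le x)-P(\chi^2_{m-q}\le x)|\to0$.*

(iii) *Suppose that* (1.1) *fails for every parameter in $\mathbb R\times\mathcal B$, and omit the conditions on $\beta_0$. Then $P(T_n\ge cn/m^3)\to1$ for some $c>0$.*

*Goodness-of-fit test.* Reject the model when $T_n$ exceeds the upper quantile of $\chi^2_{m-q}$ at the chosen level. This quantile is $O(m)$. The test therefore has the correct asymptotic level and is consistent, also when both samples are interval censored. It requires no resampling.

## APPENDIX

LEMMA 1. (i) *$\mathcal D$ is a Hilbert space, the inclusions $W_0^{1,2}\subset\mathcal D\subset L_2$ are continuous, and multiplication by a Lipschitz function is bounded on $\mathcal D$.*

(ii) *Under* (C1), (C3) *and* (C4), *$C_c^\infty(0,1)$ is dense in $\mathcal D_0\cap\mathcal D_1$ for the sum of the two norms.*

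PROOF. (i) For type E, use $\kappa F[h^2]\le\|Bh\|_2^2\le F[h^2]$. For type I, the Cauchy–Schwarz inequality on each side of an inspection time $x$ gives

$$
H(x)^2\le\min\{F(x),1-F(x)\}\sum_{I\in\Pi}H(I)^2/F(I).
$$

Summing over inspections and taking expectations, we get

$$
\int_0^1\frac{H(x)^2\lambda(x)}{x(1-x)}\,dx\le C\mathcal E(H).\tag{A.1}
$$

This gives $\mathcal D\subset L_2$ and, with Fatou's lemma, completeness. The other inclusion follows from $\|Bh\|_2^2\le F[h^2]$. The last claim follows from (A.1) and

$$
(\chi H)(I)^2\le2\chi(y)^2H(I)^2+2H(x)^2\chi(I)^2,\qquad I=(x,y].\tag{A.2}
$$

(ii) If one sample is of type E, the intersection is $W_0^{1,2}$. Otherwise extend $H$ by zero to $\mathbb R$. For each sample, $\mathcal E(H)$ is comparable to

$$
\int_0^1\frac{H(x)^2\lambda(x)}{x(1-x)}\,dx+\int_0^\eta\frac{\psi(s)}s\int_{\mathbb R}\{H(x+s)-H(x)\}^2\,dx\,ds.\tag{A.3}
$$

Indeed, the first term is controlled by (A.1), and it controls the cells that have length above $\eta$ or an endpoint in $\{0,1\}$. By (C4), the other cells match the part of the second term in which both points lie in $(0,1)$. The rest of the second term is at most $C\int H^2\log\{1/(x(1-x))\}\,dx$, which the first term controls.

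We approximate $H$ in three steps, none of which depends on the sample. First, truncations of $H$ converge in (A.3) by dominated convergence, so we may take $H$ bounded.

Next, let $\chi_\delta(x)=\min\{1,(2-\mathrm{dist}(x,\{0,1\})/\delta)_+\}$. Distinguishing distances below and above $4\delta$, we find for $0<x<1$ that

$$
\int_0^\eta\{\chi_\delta(x+s)-\chi_\delta(x)\}^2\frac{ds}s\le\frac{C\delta\log(1/\delta)}{x(1-x)}.
$$

With (A.2) and dominated convergence, this shows that $\chi_\delta H\to0$ in (A.3). So we may take $H$ compactly supported in $(0,1)$.

Finally, mollifications of $H$ converge boundedly almost everywhere, hence in the first term of (A.3). They converge in the second term by continuity of translation in $L_2$. □

PROOF OF PROPOSITION 1 FOR TYPE E. We use Theorem 2.7.5 and Lemma 3.4.2 of van der Vaart and Wellner [24]. By the former, the unit ball of $\mathcal A$ has $L_2$ bracketing entropy at most $C/\varepsilon$ under every probability measure. By the latter, a uniformly bounded class with bracketing entropy at most $L/\varepsilon$, $L\ge1$, and $L_2$ radius at most $\sigma\le C$ satisfies

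$$
E\sup_g\sqrt n\,|(\mathbb P_n-P)g|\le C\{(L\sigma)^{1/2}+L/(\sigma\sqrt n)\}.\tag{A.4}
$$

Put $\mu_\eta=\mu\{I:|I|\le\eta\}$. Since $\mu$ is finite, $\mu_\eta\to0$ as $\eta\to0$.

*Step 1: inversion.* By (2.1), $\check F$ dominates the part of the empirical measure carried by exact observations. Hence $\check F(I)\ge\kappa F(I)-O_p(n^{-1/2})$ uniformly over intervals. We work on the event, of probability tending to one, that $\check F(I)\ge c|I|$ whenever $|I|>n^{-1/3}$.

For $G\in\{F,\check F\}$ define

$$
A_Gh=Kh+S_Gh,\qquad S_Gh(x)=\int1\{x\in I\}B_Gh(I)\,d\mu(I).
$$

Since $K=1-S_G1\ge\kappa$, multiplication by $K$ is invertible on $\mathcal A$. For fixed $\eta$ and large $n$,

$$
\|S_Gh\|\le3\int|B_Gh|\,d\mu\le3\mu_\eta\|h\|+C\eta^{-1/2}G[h^2]^{1/2}.
$$

If $a=Kh+tS_Gh$ with $0\le t\le1$, then

$$
G[ah]=G[Kh^2]+t\int G(I)(B_Gh)^2\,d\mu\ge\kappa G[h^2],
$$

so $G[h^2]\le G[a^2]/\kappa^2$. Taking $\eta$ small gives $\|h\|\le C\|a\|$, uniformly in $t$. By the method of continuity, $A_G$ is invertible on $\mathcal A$ and $\|A_G^{-1}\|\le C$.

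Put $A=A_F$ and $s_n^a=BA^{-1}a-F[a]$. Since $P(Bh\,Bh')=F[h'Ah]$, we have $s_n^a=s^a$. Parts (c), (d) and (e) follow.

*Step 2: a preliminary rate.* Write $\check B=B_{\check F}$. We have $\check F[A_{\check F}h]=\check F[h]$ and $F[A_{\check F}h]=P\check Bh$. Thus (2.1) gives

$$
(\check F-F)[A_{\check F}h]=(\mathbb P_n-P)\check Bh.\tag{A.5}
$$

Let $\delta$ be the supremum of $|\check F(I)-F(I)|$ over all intervals, including singletons. By Step 1, $\delta\le C\sup_{\|h\|\le1}|(\mathbb P_n-P)\check Bh|$.

On cells longer than $\eta\ge n^{-1/3}$, $\check Bh$ is a bounded ratio of increments of two functions of bounded variation, with denominator at least $c\eta$. Bracketing these two functions shows that all such ratios form a class with entropy at most $C/(\eta\varepsilon)$. Take $\eta=n^{-1/3}$. By (A.4), long cells contribute $O_p(n^{-1/3})$ and singletons $O_p(n^{-1/2})$. The remaining cells have probability $O(n^{-1/3})$, because $P(dI)=F(I)\mu(dI)$. Hence $\delta=O_p(n^{-1/3})$.

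*Step 3: the remainder.* For $\|h\|\le1$ let $R(h)=(\check F-F)[Ah]-(\mathbb P_n-P)Bh$. By (A.5),

$$
R(h)=(\mathbb P_n-P)(\check Bh-Bh)-\int(\check Bh-Bh)(I)\,(\check F-F)(I)\,d\mu(I).
$$

The difference $\check Bh-Bh$ vanishes on singletons, and on an interval it equals

$$
F(I)^{-1}\int_I\{h-\check Bh(I)\}\,d(\check F-F).\tag{A.6}
$$

Now take $\eta=n^{-1/12}$, and define $\omega$ like $\delta$ but over intervals of length at most $\eta$. On long cells (A.6) is at most $C\delta/\eta=O_p(n^{-1/4})$. Their contribution to each term of $R(h)$ is $O_p(n^{-7/12})$, by (A.4) for the first term and by the bound $C\delta^2/\eta$ for the second. On short cells (A.6) is at most $\min(2,C\omega/|I|)$, so their contribution is $\omega\,O_p(\mu_\eta)$. Therefore

$$
\sup_{\|h\|\le1}|R(h)|\le O_p(n^{-7/12})+o_p(1)\,\omega.\tag{A.7}
$$

By the conditional Jensen inequality, the expected supremum of $|(\mathbb P_n-P)Bh|$ over a fixed class of $h$ is at most the corresponding quantity for the uncensored sample. Hence (A.4) gives

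$$
E\sup\{\sqrt n\,|(\mathbb P_n-P)Bh|:\|h\|\le C,\ \|h\|_2\le\sigma\}\le C\{\sigma^{1/2}+1/(\sigma\sqrt n)\}.\tag{A.8}
$$

Apply this to $h=A^{-1}1_I$ with $|I|\le\eta$, for which $\sigma=C\eta^{1/2}$. With (A.7) we get $\omega\le O_p(n^{-1/2-1/48})+o_p(1)\omega$. So $\omega$ and $\sup|R(h)|$ are both $O_p(n^{-1/2-1/48})$. This proves (b) for $\gamma<1/48$. With (A.8), it also gives $\delta=O_p(n^{-1/2})$ and the asymptotic equicontinuity needed for (f).

*Step 4: the variance.* Let $\|a\|\le1$ and $k'=\lceil n^{1/6}\rceil$. The maximum of $2F[ah]-P(Bh)^2$ over $L_2$ is $P(s^a)^2+F[a]^2$, attained at $A^{-1}a$. This function has bounded variation, so restricting to step functions on $k'$ bins costs $O(1/k')$.

For such step functions, $\|h\|\le Ck'\|h\|_2$. Hence $(\check F-F)[ah]=O_p(k'n^{-1/2})\|h\|_2$. Also, (A.6) gives

$$
\mathbb P_n|(\check Bh)^2-(Bh)^2|=O_p(k'^2n^{-1/2})\|h\|_2^2.
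$$

In the basis of bin indicators, the matrix of the form $(\mathbb P_n-P)(Bh)^2$ has expected squared Frobenius norm at most $1/n$. This form is thus $O_p(k'n^{-1/2})\|h\|_2^2$. All these bounds are uniform. As $P(Bh)^2\ge c\|h\|_2^2$, the error of (2.2) is $O_p(n^{-1/6})$. Polarization completes (a). □

PROOF OF PROPOSITION 1 FOR TYPE I. It suffices to treat one assignment of the halves. Put

$$
v(I)=F(I)+\epsilon,\qquad\mathcal E_n(H)=\int\frac{H(I)^2}{v(I)}\,d\mu(I),\qquad\eta_n=n^{-1/12}\log n.
$$

We use the same symbol for a quadratic form and its bilinear form.

*Step 1: comparison of forms.* Each bin has $\lambda$-mass at least $c/k$. Bernstein's inequality and a union bound give $\|\bar F-F\|_\infty\le n^{-1/6}\log n$ with probability tending to one. On that event, uniformly in $I$,

$$
|\bar F(I)-F(I)|+|\hat v(I)-v(I)|\le C\eta_nv(I).\tag{A.9}
$$

The argument for (A.1) gives $\int H^2\lambda\le C\mathcal E_n(H)$. For $H\in\mathcal S$ we have $\|H\|_\infty^2\le k\|H\|_2^2$, and so

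$$
\sum_{I\in\Pi}H(I)^2/v(I)\le Cn^{3/4}\mathcal E_n(H).\tag{A.10}
$$

For $n'$ i.i.d. symmetric $k\times k$ matrices with $0\le Y\le L\,\mathrm{Id}$ and $EY\le\mathrm{Id}$, the matrix Bernstein inequality (Tropp [20]) gives

$$
P(\|\bar Y-EY\|>t)\le2k\exp\{-n't^2/(3L)\},\qquad0<t\le1.
$$

Apply it, in an $\mathcal E_n$-orthonormal basis of $\mathcal S$, to two forms. The first is the left side of (A.10). The second is the conditional variance, given $\Pi$, of $H(I)/v(I)$ at the observed cell, which is dominated by the first. With probability tending to one, both averages differ from their expectations by at most $\eta_n\mathcal E_n(H)$ on $\mathcal S$.

Let $\Omega_n$ be the event that these bounds and (A.9) hold. It is determined by the first half and the partitions of the second half. On $\Omega_n$,

$$
|\hat{\mathcal E}(H)-\mathcal E_n(H)|\le C\eta_n\mathcal E_n(H),\qquad H\in\mathcal S.\tag{A.11}
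$$

Let $H_n^a$ maximize $2\ell_a-\mathcal E_n$ over $\mathcal S$. Then $\mathcal E_n(H_n^a,\cdot)=\ell_a=\hat{\mathcal E}(\hat H^a,\cdot)$ on $\mathcal S$. Consequently

$$
\mathcal E_n(H_n^a)\le C|a|_*^2,\qquad\mathcal E_n(\hat H^a-H_n^a)\le C\eta_n^2|a|_*^2\quad\text{on }\Omega_n.\tag{A.12}
$$

Define

$$
s_n^a=\sum_{I\in\Pi}(1\{X\in I\}-F(I))\,H_n^a(I)/v(I),
$$

and define $\hat s^a$ likewise with $\hat H^a$ and $\hat v$. We have $\|s_n^a\|_2^2\le\mathcal E_n(H_n^a)$. Both $s_n^a$ and, on $\Omega_n$, $\hat s^a$ are bounded by $Ck^{1/2}\epsilon^{-1}|a|_*\le Cn^{5/12}|a|_*$. This proves (c).

By (A.9), replacing $(\bar F,\hat v)$ by $(F,v)$ in (2.4) changes it by $O(\eta_n)|a|_*^2$. The bound for the second form and (A.12) then give the assertion on $\hat V$ in (a).

*Step 2: the expansion.* Choose $F^\circ\in\mathcal S^1$ with $\|F^\circ-F\|_\infty\le C/k$. The normal equations for (2.3), tested against $\hat H^a$, give

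$$
\check F[a]-F[a]=\mathrm{Ave}\,\hat s^a+\hat{\mathcal E}(F-F^\circ,\hat H^a)+\ell_a(F^\circ-F).
$$

On $\Omega_n$, the last two terms are at most $Ck^{-1}\epsilon^{-1/2}|a|_*\le Cn^{-5/8}|a|_*$.

Condition on the first half and on the partitions of the second. The variables $(\hat s^a-s_n^a)(O_i)$ are then independent and centered. On $\Omega_n$, their average variance is at most $C\eta_n^2|a|_*^2$ by (A.9)–(A.12). A sum of independent centered variables bounded by $L$, with total variance $\sigma^2$, has fourth moment at most

$$
3\sigma^4+\sigma^2L^2.\tag{A.13}
$$

This proves (b) for $\gamma<1/12$.

By (b), (c) and (A.13), $E\{n^2(\check F[a]-F[a])^4;\Omega_n\}\le C\|a\|^4$. Since $\|b_t-b_s\|^2\le C|t-s|$, Kolmogorov's tightness criterion gives (f). Letting $a'$ run over an $L_2$-orthonormal basis of $\mathcal S$ gives $\|\check F-F\|_2=O_p(\sqrt{k/n})$, which completes (a).

*Step 3: parts* (d) *and* (e). Let $H=\int_0^\cdot h\,dF$. Conditioning on $\Pi$ shows that $P(s_n^aBh)=\mathcal E_n(H_n^a,H)$. Approximate $H$ uniformly within $C\|h\|_\infty/k$ by an element of $\mathcal S$. Since $\ell_a(H)=F[ah]$, we obtain (d) with error $Cn^{-5/8}\|a\|\,\|h\|_\infty$.

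For (e), note that $\|s_n^a\|_2^2\le2\ell_a(H_n^a)-\mathcal E_n(H_n^a)$. Every subsequence of $H_n^a$ has a further subsequence converging weakly in $L_2(\lambda\,dx)$, say to $H$. For fixed $\epsilon'>0$, the form with denominators $F(I)+\epsilon'$ is continuous and convex on that space, and is eventually below $\mathcal E_n$. Use its weak lower semicontinuity and then let $\epsilon'\downarrow0$. Along the subsequence,

$$
\limsup\|s_n^a\|_2^2\le2\ell_a(H)-\mathcal E(H)\le\|s^a\|_2^2.\qquad\square
$$

For the two-sample proofs, put $d_l=(e_l-F_1[e_l])\varphi$ and

$$
\zeta_l=(-s_0^{d_l}/\rho_0,\ s_1^{e_l}/\rho_1),\qquad\sigma^b=(s_0^b/\rho_0,\ 0).
$$

Define $\zeta_{nl}$ and $\sigma_n^b$ in the same way from the maps of Proposition 1, and let $\zeta_n=(\zeta_{n1},\dots,\zeta_{nm})^\top$. Let $\mathcal N$ be the closure of the scores $g_h$.

LEMMA 2. *Under* (C1)–(C4) *and* (1.1), *the closed span of $\zeta_1,\zeta_2,\dots$ is the orthogonal complement of $\mathcal N$ in $\mathcal T_0\times\mathcal T_1$.*

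PROOF. We have $\langle\zeta_l,g_h\rangle=-F_0[d_lh]+\mathrm{Cov}_{F_1}(e_l,h)=0$. For the converse, define

$$
TH(t)=\varphi(t)H(t)-\int_0^tH\varphi'+F_1(t)\int_0^1H\varphi'.\tag{A.14}
$$

If $H=\int_0^\cdot h\,dF_0$ with $F_0[h]=0$, then $TH=\int_0^\cdot(h-F_1[h])\,dF_1$, so $g_h$ corresponds to $(H,TH)$. The map $H\mapsto TH-\varphi H$ is bounded from $L_2$ to $W_0^{1,2}$. By Lemma 1(i), $T$ is therefore bounded on $\mathcal D_1$. Moreover $\int(TH)e_l'=\int Hd_l'$, first for $H\in C_c^\infty$ and then for $H\in L_2$.

Let $g\in\mathcal T_0\times\mathcal T_1$ correspond to $(H_0,H_1)$ and be orthogonal to every $\zeta_l$. Then $\int(H_1-TH_0)e_l'=0$ for all $l$. The sines are complete, so $H_1=TH_0$. It follows that

$$
H_0=\varphi^{-1}\{H_1-(TH_0-\varphi H_0)\}\in\mathcal D_1.
$$

By Lemma 1(ii), there are $H^{(i)}\in C_c^\infty(0,1)$ converging to $H_0$ in both $\mathcal D_0$ and $\mathcal D_1$. The pairs $(H^{(i)},TH^{(i)})$ correspond to scores $g_h$ that converge to $g$. Hence $g\in\mathcal N$. □

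PROOF OF THEOREM 4. Write $\mathcal O$ for any term that is $O_p(n^{-\gamma'})$ for some $\gamma'>0$. Such terms absorb powers of $m$. Note that $\|e_l\|+\|d_l\|\le Cl$.

Let $U_0$ be (3.1) with $F_j$ in place of $\check F_j$. By Proposition 1(a), $U-U_0$ and its gradient are $\mathcal O$ uniformly on $\mathcal B$. Under (1.1), $U_0(\beta_0)=0$ and $-\nabla U_0(\beta_0)=D=\mathrm{Cov}_{F_1}(e,z^\top)$.

The cosines and the constant form a complete system. By (C2), there is thus an $m_0$ such that the first $m_0$ rows of $D$ have rank $q$, and for each $\beta\ne\beta_0$ some coordinate of $U_0(\beta)$ is nonzero when $m$ is large. By compactness, after enlarging $m_0$,

$$
|U_0(\beta)|\ge c|\beta-\beta_0|,\qquad\beta\in\mathcal B,\quad m\ge m_0.\tag{A.15}
$$

Hence $\bar\beta-\beta_0=\mathcal O$ and $\hat W=W+\mathcal O$, where $W=\langle\zeta_n,\zeta_n^\top\rangle$.

For a unit vector $x$, the function $a=x^\top e$ has $\mathrm{Var}_{F_1}(a)\ge c$. Proposition 1(d), with $h=a-F_1[a]$, gives $\|s_{1n}^a\|_2\ge c$. With Proposition 1(c), this puts the eigenvalues of $W$ in $[c,Cm^3]$. Let

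$$
\xi=W^{-1/2}\mathbb Z_n\zeta_n,\qquad\Delta=W^{-1/2}D,\qquad R=\mathrm{Id}-\Delta(\Delta^\top\Delta)^{-1}\Delta^\top,
$$

with $R=\mathrm{Id}$ if $q=0$. Keeping only the first $m_0$ moments can only decrease $D^\top W^{-1}D$, so $\Delta^\top\Delta\ge c\,\mathrm{Id}$.

With $d=(d_1,\dots,d_m)^\top$, we have the identity

$$
U(\beta_0)=(\check F_1-F_1)[e]-(\check F_0-F_0)[d]\big/\check F_0[\varphi].
$$

Proposition 1(b) gives $\sqrt nU(\beta_0)=\mathbb Z_n\zeta_n+\mathcal O$, and so $Q_n(\hat\beta)\le Q_n(\beta_0)=O_p(m)$. By (A.15),

$$
c|\hat\beta-\beta_0|\le|U(\hat\beta)|+|U(\beta_0)|+\mathcal O\,|\hat\beta-\beta_0|.
$$

Thus $\sqrt n|\hat\beta-\beta_0|=O_p(m^2)$. Taylor's formula gives, uniformly in $|t|\le m^3$,

$$
\hat W^{-1/2}\sqrt n\,U(\beta_0+t/\sqrt n)=\xi-\Delta t+\mathcal O.
$$

Minimizing the squared norm, we obtain

$$
\sqrt n(\hat\beta-\beta_0)=(\Delta^\top\Delta)^{-1}\Delta^\top\xi+\mathcal O,\qquad\hat W^{-1/2}\sqrt n\,U(\hat\beta)=R\xi+\mathcal O.\tag{A.16}
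$$

In particular, $T_n=|R\xi|^2+\mathcal O$ and $Q_n(\beta_0)-T_n=|(\mathrm{Id}-R)\xi|^2+\mathcal O$.

The vector $\xi$ has identity covariance and is a sum of independent centered vectors $Y_i$. By Proposition 1(c), $|Y_i|\le Cm^{3/2}n^{-\gamma}$. Bentkus [1] bounds the error of the standard normal approximation, uniformly over convex sets, by $Cm^{1/4}\sum E|Y_i|^3$, which tends to zero here. The matrix $R$ is a nonrandom orthogonal projection of rank $m-q$. Since chi-squared densities with at least two degrees of freedom are bounded by $1/2$, parts (i) and (ii) follow.

In (iii), completeness and compactness give $\inf_\beta|U_0(\beta)|\ge c$ for large $m$. Proposition 1 does not use the model. So, with probability tending to one, $\inf_\beta|U(\beta)|\ge c/2$ and the eigenvalues of $\hat W$ again lie in $[c,Cm^3]$. This proves (iii). □

PROOF OF THEOREM 1. By (3.3), (A.16) and Proposition 1(a), uniformly in $\|b\|\le1$,

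$$
\sqrt n(\hat\Psi(b)-\check F_0[b])=-\langle\sigma_n^b,\zeta_n^\top\rangle W^{-1/2}R\xi+\mathcal O.\tag{A.17}
$$

Fix $\tau\in\mathbb R^q$ and $b\in\mathcal A_0$, and consider the parameter $\tau^\top\beta_0+F_0[b]$. By (A.16), (A.17) and Proposition 1(b), $\sqrt n$ times the error of $\tau^\top\hat\beta+\hat\Psi(b)$ is $\mathbb Z_ng_n+o_p(1)$, where

$$
g_n=\sigma_n^b+x_n^\top\zeta_n,\qquad W^{1/2}x_n=\Delta(\Delta^\top\Delta)^{-1}\tau-RW^{-1/2}\langle\zeta_n,\sigma_n^b\rangle.
$$

The coordinates of $W^{-1/2}\zeta_n$ are orthonormal. Therefore $x_n$ minimizes $\|\sigma_n^b+x^\top\zeta_n\|$ subject to $D^\top x=\tau$. Also $|x_n|\le C$.

The $l$th row of $D$ is $\langle\zeta_l,\dot\ell^\top\rangle$. Thus, for any finitely supported $x$ with $D^\top x=\tau$, the element $\sigma^b+\sum x_l\zeta_l$ represents the derivative of the parameter. Such $x$ exist, so the parameter is pathwise differentiable. Let $g^*$ be its representer in $\dot{\mathcal P}$.

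The difference $g^*-\sigma^b$ lies in $\mathcal T_0\times\mathcal T_1$ and is orthogonal to $\mathcal N$. By Lemma 2, it is a limit of finite sums $\sum x_l\zeta_l$. Along these sums $D^\top x\to\tau$, and a vanishing correction of the first $m_0$ coordinates makes $D^\top x=\tau$ exact. For each such $x$, the minimizing property and Proposition 1(e) give

$$
\limsup\|g_n\|\le\limsup\Big\|\sigma_n^b+\sum x_l\zeta_{nl}\Big\|\le\Big\|\sigma^b+\sum x_l\zeta_l\Big\|.
$$

Hence $\limsup\|g_n\|\le\|g^*\|$.

By Proposition 1(d), $\langle g_n,g\rangle\to\langle g^*,g\rangle$ when $g$ is a score $g_h$ or a coordinate of $\dot\ell$. Since $g_n$ is bounded, this extends to all of $\dot{\mathcal P}$, including $g=g^*$. It follows that $\|g_n-g^*\|\to0$, and so $\mathbb Z_ng_n=\mathbb Z_ng^*+o_p(1)$. Thus $\hat\beta$ and $\hat\Psi(b)$ are efficient.

Finally, $\hat\Psi$ is linear and $\sup_{\|b\|\le1}|\hat\Psi(b)-F_0[b]|=o_p(1)$. Therefore

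$$
\hat\Psi(w_{\hat\beta})=\hat\Psi(w_{\beta_0})+F_0[w_{\beta_0}z]^\top(\hat\beta-\beta_0)+o_p(n^{-1/2}).\tag{A.18}
$$

The delta method and the chain rule give efficiency of $\hat\alpha$. □

PROOF OF COROLLARY 1. Take $q=0$ and $b=w$ in the preceding proof. Then $\hat\sigma^2=\|g_n\|^2+\mathcal O$, which converges to $\|g^*\|^2$. This is positive because $\langle g^*,g_h\rangle=\mathrm{Var}_{F_0}(w)>0$ for $h=w-w_0$. □

PROOF OF THEOREM 2. *Parts* (i) *and* (iii). Condition (C4) holds in both cases. Let $b_t$ be as in Proposition 1(f) for sample 0. Theorem 1 gives the finite-dimensional limits of $\sqrt n(\hat\Psi(b_t)-F_0[b_t])$. For tightness, Proposition 1(f) leaves only the leading term on the right of (A.17).

The increment of that term between $s$ and $t$ is $y^\top\xi$, for a nonrandom $y$ with

$$
|y|\le\|\sigma_n^{b_t-b_s}\|\le C|t-s|^{1/2}.
$$

By (A.13), its fourth moment is at most $C|t-s|^2$. Kolmogorov's criterion proves (iii), and also (i) when sample 0 is of type E.

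If only sample 1 is of type E, apply this result to $\hat\Psi_1$ with $b_t=1_{(0,t]}/w_{\beta_0}$. Exchanging the samples preserves the conditions and the space $\dot{\mathcal P}$. The expansion (A.18) applies to the numerator of (3.4), uniformly in $t$, and to its denominator. The delta method completes (i).

*Part* (ii). Let $H_{t,\delta}(x)=c_0(\delta-|x-t|)_+$, with $c_0=\frac12\inf f_0$. For every cell,

$$
\int_{\mathbb R}H_{t,\delta}(I)^2\,dt\le C\min(|I|^2\delta,\delta^3).
$$

For either sample, dominated convergence now gives

$$
\delta^{-2}\int_\delta^{1-\delta}\mathcal E(H_{t,\delta})\,dt\le C\int\min(|I|/\delta,\ \delta/|I|)\,d\mu(I)\to0.
$$

Hence there is a sequence $\delta_i\to0$ such that, for almost every $t$, $H_i=H_{t,\delta_i}$ satisfies $\mathcal E(H_i)=o(\delta_i^2)$ in both samples. Fix such a $t$.

Replacing $F_0$ by $F_0+H_i$ changes $F_1$ by $TH_i/(1+\int\varphi\,dH_i)$, with $T$ as in (A.14). The denominator tends to one, and $T$ is bounded on $\mathcal D_1$ by Lemma 1(i) alone. The chi-squared divergence for one observation equals $\mathcal E$ of the change in its d.f., so it is $o(\delta_i^2)$ in both samples.

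Choose increasing sample sizes $n^{(i)}$, passing to a subsequence if necessary, such that $n^{(i)}\delta_i^2\to\infty$ while $n^{(i)}$ times these divergences tends to zero. The total variation distance between the two laws of the data then tends to zero, whereas $\sqrt{n^{(i)}}H_i(t)\to\infty$. Take $F_0^{(n)}=F_0+H_i$ for $n=n^{(i)}$, and $F_0^{(n)}=F_0$ otherwise. □

PROOF OF THEOREM 3. For one current status sample of size $n$, we use two known results. First, $\|F^{\rm ML}-F\|_2=O_p(n^{-1/3})$ (van de Geer [21], Section 7.4). Second,

$$
n^{1/3}(F^{\rm ML}-F)(t)\xrightarrow{D}\{4F(t)(1-F(t))f(t)/\lambda(t)\}^{1/3}Z_0\tag{A.19}
$$

(Groeneboom and Wellner [8], Part II, Theorem 5.1).

At the ordered inspection times, the values of $F^{\rm ML}$ are the slopes of the greatest convex minorant of the cumulative sums of the status indicators. The cumulative sums of the values of $F$ form a convex sequence. Taking the minorant does not increase the uniform distance to a convex sequence (Marshall's lemma). By Kolmogorov's maximal inequality, that distance is $O_p(\sqrt n)$. Since the integrands have bounded variation, we may replace the empirical law of the inspection times by its expectation, and obtain

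$$
\sup_t\Big|\int_0^t(F^{\rm ML}-F)\lambda\,dx\Big|=O_p(n^{-1/2}).
$$

For $g\in L_2$, approximate $g/\lambda$ by step functions and use the $L_2$ rate. This gives

$$
\sup_t\Big|\int_0^t(F^{\rm ML}-F)g\,dx\Big|=o_p(n^{-1/3}).\tag{A.20}
$$

Now return to the two samples. Replacing $\tilde\theta_n$ by $\theta_0$ changes $\tilde F_n$ by $O_p(n^{-1/2})$ uniformly. For a sample of type E, we showed above that $\|F_j^{\rm ML}-F_j\|_\infty=O_p(n^{-1/2})$. Integration by parts and (A.20), with $g=u'$, therefore give

$$
\tilde F_n-F_0=u\sum_{j\in J}\rho_j(F_j^{\rm ML}-F_j)+o_p(n^{-1/3})
$$

uniformly. The pointwise limit follows from (A.19) and independence of the samples.

Let $Y_n=n^{1/3}(\tilde F_n-F_0)$. By (A.20), $\int Y_ng\to0$ in probability for every $g\in L_2$. A weak limit in $L_2$ would thus be zero, which would force $E\int\min(1,Y_n^2)\,dt\to0$. This contradicts the nondegenerate pointwise limits. Convergence to a tight limit in $\ell^\infty$ would imply convergence in $L_2$, so it fails as well. □
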